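\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}

\title{The Erd\H{o}s--Szekeres Number of Rotation Systems\\ is Doubly Exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rotation system assigns to each element of a finite set a cyclic order of the remaining elements. Every simple drawing of a complete graph has one, but most rotation systems cannot be drawn. Arroyo, Richter, Salazar, and Sullivan proved that every sufficiently large rotation system has a convex or twisted subsystem on $m$ elements. They asked how many elements are needed, and whether this number is singly exponential in~$m$, as it is for drawings.

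We answer their question: the number is $2^{2^{\Theta(m)}}$. We also locate the reason for the difference. If every subsystem on four elements can be drawn, then $2^{O(m^3\log m)}$ elements suffice, even if the system as a whole has no drawing. Both proofs use only signs of triples and a parity condition on 4-tuples.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In a \emph{simple drawing} of the complete graph, edges are simple curves, and two edges meet at most once, in a common endpoint or in a proper crossing. The cyclic orders of the edges around the vertices determine which pairs of edges cross~\cite{PT,Kyncl}. This suggests studying the cyclic orders without the drawing. We use the following terminology.
\begin{itemize}
\item A \emph{rotation system} on a finite set $V$ assigns to each $v\in V$ a cyclic order of $V\setminus\{v\}$, the \emph{rotation} of~$v$.
\item The \emph{subsystem} on $S\subseteq V$ consists of the rotations of the elements of $S$, restricted to~$S$.
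\item A rotation system is \emph{drawable} if it comes from a simple drawing of the complete graph.
\end{itemize}

Arroyo, Richter, Salazar, and Sullivan~\cite{ARSS} proved an Erd\H{o}s--Szekeres theorem for arbitrary rotation systems: each large system has a convex or twisted subsystem on $m$ elements. Their argument gives a multiply exponential bound. In their concluding remarks they ask for the best bound, and in particular whether it is singly exponential in~$m$. We show that it is doubly exponential.

Our approach resembles the work of Bergold, Felsner, Scheucher, Schr\"oder, and Steiner~\cite{BFSSS}. They replace a drawing by an alternating sign function on triples and retain only the condition imposed by the drawings of~$K_4$. They prove Kirchberger's theorem from this condition, and they build many non-drawable instances by a recursive block construction with freely chosen signs. We treat the Erd\H{o}s--Szekeres theorem with a different sign function and a different condition on 4-tuples.

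Section~\ref{sec:prelim} introduces these signs. In Section~\ref{sec:general} we prove the doubly exponential lower and upper bounds. In Section~\ref{sec:good} we show that the condition on 4-tuples alone brings the bound down to a single exponential. Section~\ref{sec:discussion} collects remaining questions. Logarithms are binary.

\section{Preliminaries}
\label{sec:prelim}

For distinct elements $v,a,b,c$ of a rotation system, let $\rho_v(a,b,c)=+$ if $a,b,c$ appear in this cyclic order in the rotation of~$v$, and let $\rho_v(a,b,c)=-$ otherwise. We multiply signs like the numbers $\pm1$.

\subsection{Good and Canonical Systems}

A rotation system on four elements $a,b,c,d$ is determined by the sequence
\begin{equation}
\label{eq:sequence}
\rho_a(b,c,d),\quad \rho_b(a,c,d),\quad \rho_c(a,b,d),\quad \rho_d(a,b,c).
\end{equation}
The sixteen sequences fall into three types; see Kyn\v{c}l~\cite[Section~3.5]{Kyncl}.
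\begin{itemize}
\item The \emph{planar} sequences $+-+-$ and $-+-+$ come from drawings of $K_4$ without a crossing.
\item The six other sequences with product $+$ come from drawings of $K_4$ with one crossing. We call them \emph{crossing}.
\item The eight \emph{odd} sequences, those with product $-$, are not drawable.
\end{itemize}
In particular, the type does not depend on the labeling. Following Kyn\v{c}l, we call a rotation system \emph{good} if it has no odd subsystem on four elements. Drawable systems are good, but already on five elements there are good systems which are not drawable~\cite{Kyncl}.

A rotation system is \emph{canonical} if there are an ordering $w_1,\dots,w_m$ of its elements and two signs $\alpha,\beta$ such that the rotation of every $w_i$ consists of
\begin{itemize}
\item the elements $w_1,\dots,w_{i-1}$, in this order if $\alpha=+$ and reversed if $\alpha=-$, followed by
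\item the elements $w_{i+1},\dots,w_m$, in this order if $\beta=+$ and reversed if $\beta=-$.
\end{itemize}
If $\alpha=\beta$, the system is \emph{convex}. All its rotations are then restrictions of one cyclic order, as for points in convex position. If $\alpha\neq\beta$, the system is \emph{twisted}. It is then the rotation system of the twisted drawing of $K_m$ (cf.~\cite{PST}) or of its mirror image.

Subsystems of canonical systems are canonical. For four elements in canonical order, the sequence~\eqref{eq:sequence} is
\begin{equation}
\label{eq:canonical}
\beta,\ \beta,\ \alpha,\ \alpha.
\end{equation}
Hence all 4-tuples of a canonical system are crossing, and canonical systems are good.

Let $R(m)$ be the least $n$ such that every rotation system on $n$ elements has a canonical subsystem on $m$ elements. Let $G(m)$ be the corresponding number for good rotation systems.

\subsection{Signs of Triples}

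Cut the rotation of each element $v$ at some place to obtain a linear order~$<_v$. Put $s_v(a,b)=+$ if $a<_v b$, and $s_v(a,b)=-$ otherwise. Wherever we cut, we have
\begin{equation}
\label{eq:rho}
\rho_v(a,b,c)=s_v(a,b)\,s_v(a,c)\,s_v(b,c).
\end{equation}
The \emph{color} of an ordered triple $(a,b,c)$ is the vector $\bigl(s_a(b,c),\,s_b(a,c),\,s_c(a,b)\bigr)$. Its \emph{orientation} $\chi(a,b,c)$ is the product of these three signs. Like the generalized signotopes of~\cite{BFSSS}, the map $\chi$ is alternating.

\begin{proposition}
\label{prop:signs}
For any choice of the cuts, the following hold.
\begin{enumerate}
\item[(i)] The subsystem on $\{a,b,c,d\}$ is odd if and only if
\[
\chi(a,b,c)\,\chi(a,b,d)\,\chi(a,c,d)\,\chi(b,c,d)=-.
\]
\item[(ii)] If all triples $(w_i,w_j,w_k)$ with $i<j<k$ have the same color, then the subsystem on $\{w_1,\dots,w_m\}$ is canonical.
\end{enumerate}
\end{proposition}

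\begin{proof}
By~\eqref{eq:rho}, the product in~(i) and the product of the sequence~\eqref{eq:sequence} consist of the same twelve factors.

For~(ii), let $(x,y,z)$ be the common color and consider the order $<_{w_i}$. The elements with index above $i$ appear monotonically, in the direction given by~$x$. Those with index below $i$ appear monotonically, in the direction given by~$z$. One of the two groups entirely precedes the other, as determined by~$y$. So the subsystem is canonical with $\alpha=z$ and $\beta=x$.
\end{proof}

\section{The Erd\H{o}s--Szekeres Theorem for Rotation Systems}
\label{sec:general}

The \emph{Erd\H{o}s--Szekeres theorem}~\cite{ES} states that among $4^m$ points in general position in the plane there are $m$ in convex position. In simple drawings one has to allow twisted subdrawings as a second outcome. Pach, Solymosi, and T\'oth~\cite{PST} showed that $2^{O(m^8)}$ vertices force one of the two outcomes, and Suk and Zeng~\cite{SZ} reduced this to $2^{O(m^4\log^2m)}$. Beyond drawings, Kyn\v{c}l~\cite{Kyncl} proved that $G(m)$ is finite, and Arroyo et al.~\cite{ARSS} proved that $R(m)$ is finite. We are not aware of an earlier lower bound on $R(m)$ which exceeds $2^{m^C}$ for every constant~$C$.

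\begin{theorem}[Erd\H{o}s--Szekeres for Rotation Systems]
\label{thm:main}
For every $m\geq 9$,
\[
2^{\lfloor 2^{m/4}\rfloor}\;<\;R(m)\;\leq\;2^{2^{12m}}.
\]
The lower bound is witnessed by rotation systems without planar 4-tuples.
\end{theorem}

Equivalently, the largest convex or twisted subsystem which can be guaranteed in a rotation system on $n$ elements has size $\Theta(\log\log n)$.

\subsection{The Lower Bound}

The construction is a variant of the stepping-up method of Erd\H{o}s and Hajnal (cf.~\cite[Section~4.7]{GRS}). An arbitrary coloring of triples does not define a rotation system, because the comparisons made by each element have to be transitive. We therefore build the rotations from lexicographic orders. Moreover, the canonical order of a subsystem is not prescribed, so we have to exclude all orderings at once.

Let $V=\{0,1\}^N$. For distinct $a,b\in V$, let $\delta(a,b)$ be the first coordinate in which they differ. Fix a map $\kappa$ which assigns a value $\kappa(d,e)\in\{0,1\}$ to each pair $1\le d<e\le N$. For distinct $v,a,b\in V$, we put $a<_v b$ if
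\begin{itemize}
\item $\delta(v,a)<\delta(v,b)$, or
\item $\delta(v,a)=\delta(v,b)=d$ and $a_e=\kappa(d,e)$, where $e=\delta(a,b)$.
\end{itemize}
In the second case $a$ and $b$ agree in the first $d$ coordinates, so $e>d$. Thus $v$ lists the blocks $\{a:\delta(v,a)=d\}$ for $d=1,\dots,N$ one after another. It sorts block $d$ lexicographically, where in coordinate $e$ the value $\kappa(d,e)$ comes first. This is a linear order. Closing each $<_v$ to a cyclic order gives a rotation system~$\Pi_\kappa$.

With a non-empty set $S\subseteq V$ we associate a rooted binary tree $T(S)$ whose leaves are the elements of~$S$. If $|S|=1$, the tree is a single leaf. Otherwise, let $d$ be the first coordinate which is not constant on~$S$. The root has \emph{level}~$d$, and its two subtrees are the trees of $\{a\in S:a_d=0\}$ and $\{a\in S:a_d=1\}$. The tree has $|S|-1$ inner nodes, levels increase away from the root, and $\delta(a,b)$ is the level of the lowest common ancestor of $a$ and~$b$. The \emph{height} of $T(S)$ is the largest number of inner nodes on a path from the root to a leaf.

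A \emph{cherry} is a pair of leaves with the same parent. Let $\{a,a'\}$ be a cherry of $T(S)$. Every other $u\in S$ satisfies $\delta(a,u)=\delta(a',u)<\delta(a,a')$. Hence $<_a$ and $<_{a'}$ agree on $S\setminus\{a,a'\}$, and each of $a,a'$ is the last element of $S$ in the order of the other. This gives
\begin{equation}
\label{eq:cherry}
\rho_a(a',u,u')=\rho_{a'}(a,u,u')
\qquad\text{for all distinct } u,u'\in S\setminus\{a,a'\}.
\end{equation}
The tree of any four elements has a cherry. If we list the cherry first, then by~\eqref{eq:cherry} the sequence~\eqref{eq:sequence} begins with two equal signs. Therefore $\Pi_\kappa$ has no planar 4-tuple.

We bound the size of a canonical subsystem in two steps. Its tree can hardly branch, whatever $\kappa$ is, and for a suitable $\kappa$ the tree cannot be high.

\begin{lemma}
\label{lem:branch}
Let $S$ induce a canonical subsystem of $\Pi_\kappa$, and let $T(S)$ have height $k\geq1$. Then $|S|\leq 2k$.
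\end{lemma}

\begin{proof}
We claim that $T(S)$ has at most two cherries. Suppose it has three. They are pairwise disjoint.

First let the subsystem be twisted, and let $u$ and $u'$ be the first and the last element of its canonical order. Some cherry $\{a,a'\}$ contains neither of them. We may assume that $u,a,a',u'$ are in canonical order. By~\eqref{eq:canonical}, we have $\rho_a(u,a',u')=\beta$ and $\rho_{a'}(u,a,u')=\alpha$. Since $\alpha\neq\beta$, this contradicts~\eqref{eq:cherry}.

Now let the subsystem be convex. As the tree is binary, two of the three cherries, say $\{a,a'\}$ and $\{b,b'\}$, have a common ancestor which is not an ancestor of the third cherry. Let $c$ be a leaf of the third cherry. Then
\[
\delta(a',c)<\delta(a',b)<\delta(a',a)
\qquad\text{and}\qquad
\delta(b',c)<\delta(b',a)<\delta(b',b).
\]
So the rotations of $a'$ and $b'$ induce opposite cyclic orders on $\{a,b,c\}$. This is impossible in a convex system, and the claim follows.

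Every inner node lies on the path from the root to the parent of some cherry. There are at most two such paths. Each has at most $k$ inner nodes and contains the root. Hence $|S|-1\leq 2k-1$.
\end{proof}

Call a set of levels $d_1<\dots<d_h$ \emph{flat} if $\kappa(d_i,d_l)=\kappa(d_j,d_l)$ for all $i<j<l$. Subsets of flat sets are flat. The second step needs nothing but the parity condition.

\begin{lemma}
\label{lem:flat}
Let $S$ induce a good subsystem of $\Pi_\kappa$. Then the levels on any path from the root of $T(S)$ to a leaf form a flat set.
\end{lemma}

\begin{proof}
Let $d_1<\dots<d_h$ be the levels on the path to a leaf~$w$. For each $i\leq h$, choose $u_i\in S$ with $\delta(u_i,w)=d_i$, and put $u_{h+1}=w$. Then $\delta(u_i,u_j)=d_i$ whenever $i<j$.

Let $i<j<l\leq h+1$. Since $d_i<d_j$, we have $s_{u_j}(u_i,u_l)=s_{u_l}(u_i,u_j)=+$. The elements $u_j$ and $u_l$ lie in the same block of $u_i$, and $\delta(u_j,u_l)=d_j$. Consequently,
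\begin{equation}
\label{eq:path}
\chi(u_i,u_j,u_l)=+
\quad\Longleftrightarrow\quad
\text{coordinate $d_j$ of $u_j$ equals }\kappa(d_i,d_j).
\end{equation}
In particular, this orientation does not depend on~$l$.

Now let $i<j<l\leq h$ and apply Proposition~\ref{prop:signs}(i) to $u_i,u_j,u_l,w$. The factors $\chi(u_i,u_j,u_l)$ and $\chi(u_i,u_j,w)$ are equal, and the 4-tuple is not odd. Hence $\chi(u_i,u_l,w)=\chi(u_j,u_l,w)$. By~\eqref{eq:path}, this means $\kappa(d_i,d_l)=\kappa(d_j,d_l)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $h=\lceil m/2\rceil\geq5$ and $N=\lfloor 2^{h/2}\rfloor$. As in Erd\H{o}s's bound for Ramsey numbers~\cite{Erdos}, choose the values of $\kappa$ independently and uniformly at random. A fixed set of $h$ levels is flat with probability
\[
\prod_{l=2}^h2^{-(l-2)}=2^{-(h-1)(h-2)/2}.
\]
The expected number of flat sets of size $h$ is therefore at most
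\[
\frac{N^h}{h!}\,2^{-(h-1)(h-2)/2}\;\leq\;\frac{2^{3h/2-1}}{h!}\;<\;1.
\]
The last inequality holds for $h=5$, and the fraction decreases from there on. Fix a map $\kappa$ without a flat set of size~$h$.

Let $S$ induce a canonical subsystem of $\Pi_\kappa$, with $|S|\geq 2$. This subsystem is good, so $T(S)$ has height at most $h-1$ by Lemma~\ref{lem:flat}. Lemma~\ref{lem:branch} yields $|S|\leq 2h-2<m$. Thus $R(m)>2^N\geq 2^{\lfloor 2^{m/4}\rfloor}$.
\end{proof}

\subsection{The Upper Bound}

By Proposition~\ref{prop:signs}(ii), $R(m)$ is at most the Ramsey number for triples with eight colors. So the bound $2^{2^{O(m)}}$ follows from the theorem of Erd\H{o}s and Rado~\cite{ER}. We nevertheless go through their greedy argument, because it shows that only the first of the three signs in a color is expensive. This will be the key to Section~\ref{sec:good}. The idea of speeding up the argument by bounding the number of sign patterns is known from semi-algebraic Ramsey theory~\cite{CFPSS}.

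\begin{lemma}
\label{lem:intervals}
Let $M=2L^3$, and let $p_1,t_1,\dots,p_M,t_M$ be distinct real numbers. Then there is a set $I$ of $L$ indices such that each of the two statements $p_i<p_j$ and $p_i<t_j$ has the same truth value for all pairs $i<j$ in~$I$.
\end{lemma}

\begin{proof}
After negating all numbers if necessary, there are $L^3$ indices $j$ with $p_j<t_j$. We keep only these. By the monotone subsequence theorem~\cite{ES}, the $p_j$ have an increasing subsequence of length $L$ or a decreasing subsequence of length~$L^2$. On an increasing subsequence we have $p_i<p_j<t_j$ for all $i<j$, and we are done.

On a decreasing subsequence, the first statement is always false. For $i<j$, the second statement holds if and only if the intervals $[p_i,t_i]$ and $[p_j,t_j]$ intersect. Order the $L^2$ intervals partially by the relation ``lies entirely to the left of''. There is a chain or an antichain of size~$L$. The former consists of pairwise disjoint intervals and the latter of pairwise intersecting ones, so either can serve as~$I$.
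\end{proof}

In the next lemma, the ground set carries a linear order $<$, and a triple $(a,b,c)$ is \emph{increasing} if $a<b<c$.

\begin{lemma}
\label{lem:greedy}
Let $M=2L^3$. Consider a rotation system on a linearly ordered set $V$, with a cut in each rotation. Suppose that
\begin{enumerate}
\item[(a)] $|V|\geq (M!)^2\,2^{M(M+1)/2}$, or
\item[(b)] $|V|\geq (M!)^2\,2^M$ and $\chi=+$ on all increasing triples.
\end{enumerate}
Then there are elements $w_1<\dots<w_L$ and signs $y$, $z$, and $x_{ij}$ for $i<j$, such that every triple $(w_i,w_j,w_k)$ with $i<j<k$ has color $(x_{ij},y,z)$.
\end{lemma}

\begin{proof}
Put $U_0=V$. For $j=1,\dots,M$, let $v_j$ be the smallest element of $U_{j-1}$. Classify the elements $u\in U_{j-1}\setminus\{v_j\}$ by the list of colors of the triples $(v_i,v_j,u)$ with $i<j$, and let $U_j$ be a largest class.

We bound the number of classes in step $j$, taking the three signs in turn.
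\begin{itemize}
\item The third signs $s_u(v_i,v_j)$ record the position of $v_j$ among $v_1,\dots,v_{j-1}$ in~$<_u$. By the earlier steps, all $u\in U_{j-1}$ order $v_1,\dots,v_{j-1}$ in the same way. So there are at most $j$ possibilities.
\item The second signs $s_{v_j}(v_i,u)$ record the position of $u$ among $v_1,\dots,v_{j-1}$ in the fixed order~$<_{v_j}$. Again there are at most $j$ possibilities.
\item For the first signs there are at most $2^{j-1}$ possibilities. In case~(b), each first sign is the product of the other two signs of its triple.
\end{itemize}
Hence there are at most $q_j$ classes, where $q_j=j^22^{j-1}$ in case~(a) and $q_j=j^2$ in case~(b). If $|U_{j-1}|\geq2$, then $|U_j|\geq|U_{j-1}|/(2q_j)$. In both cases $|V|\geq\prod_{j=1}^M 2q_j$, so all $M$ steps can be carried out and $U_M$ contains an element~$w$. For $i<j<k$, both $v_k$ and $w$ belong to $U_j$. Therefore
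\begin{equation}
\label{eq:end}
(v_i,v_j,v_k)\text{ and }(v_i,v_j,w)\text{ have the same color.}
\end{equation}

Let $p_i$ be the rank of $v_i$ in $<_w$. For $i<j$, the third sign of $(v_i,v_j,w)$ is $+$ if and only if $p_i<p_j$.

By~\eqref{eq:end}, the orders $<_{v_j}$ and $<_w$ agree on $v_1,\dots,v_{j-1}$. The elements among these which precede $w$ in $<_{v_j}$ form an initial segment of this common order. So there is a real number $t_j$ such that, for all $i<j$, the second sign of $(v_i,v_j,w)$ is $+$ if and only if $p_i<t_j$. We may choose the $t_j$ so that all $2M$ numbers are distinct.

Lemma~\ref{lem:intervals} gives a set $I$ of $L$ indices on which the second and the third sign are constant. By~\eqref{eq:end}, the elements $v_i$ with $i\in I$ are as required.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $L=4^{m-1}$ and $M=2L^3=2^{6m-5}$. Since $M\geq32$, we have $2\log M\leq(M-1)/2$, and hence
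\[
(M!)^2\,2^{M(M+1)/2}\leq 2^{M^2}\leq 2^{2^{12m}}.
\]
Given a rotation system on $2^{2^{12m}}$ elements, choose the linear order and the cuts arbitrarily and apply Lemma~\ref{lem:greedy}(a). Every 2-coloring of the pairs of a set of size $\binom{2m-2}{m-1}\leq L$ has a monochromatic subset of size~$m$~\cite{ES}. So $x_{ij}$ is constant on some set of $m$ indices. By Proposition~\ref{prop:signs}(ii), the corresponding subsystem is canonical.
\end{proof}

\section{The Erd\H{o}s--Szekeres Theorem for Good Systems}
\label{sec:good}

The singly exponential bounds in~\cite{PST,SZ} use the drawing. For instance, Suk and Zeng prove a transitivity property by locating a fifth vertex in a region bounded by edges of a~$K_4$. We show that the parity condition on 4-tuples is enough. From~\cite{PST} we take the idea of ordering the ground set by the rotation of one element.

\begin{theorem}[Erd\H{o}s--Szekeres for Good Systems]
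\label{thm:good}
For every $m\geq3$,
\[
2^{\lfloor (m-1)/2\rfloor}\;<\;G(m)\;\leq\;(2m^3)^{4m^3}.
\]
The lower bound is witnessed by rotation systems in which every 4-tuple is crossing.
\end{theorem}

The upper bound is $2^{O(m^3\log m)}$. It is smaller than the bound of~\cite{SZ}, although the hypothesis is weaker.

\begin{proof}
Let $M=2m^3$, and consider a good system on $M^{2M}$ elements. Fix an element $o$. Order the remaining elements linearly by cutting the rotation of~$o$ anywhere, and cut every other rotation so that $o$ comes first. For an increasing triple $(a,b,c)$, the sequence~\eqref{eq:sequence} of $o,a,b,c$ is
\[
+,\quad s_a(b,c),\quad s_b(a,c),\quad s_c(a,b).
\]
As the system is good, $\chi(a,b,c)=+$.

The inequality of arithmetic and geometric means gives
\[
(M!)^2\,2^M\leq\bigl((M+1)^2/2\bigr)^M<M^{2M}.
\]
So we can delete $o$ and apply Lemma~\ref{lem:greedy}(b) with $L=m$. Since $\chi=+$, all increasing triples of the resulting $m$ elements have color $(yz,y,z)$. By Proposition~\ref{prop:signs}(ii), these elements induce a canonical subsystem.

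For the lower bound, take $\Pi_\kappa$ with $N=\lfloor(m-1)/2\rfloor$ and $\kappa\equiv0$. Let $a<b<c$ in lexicographic order. Then $\delta(a,b)\neq\delta(b,c)$. The color of $(a,b,c)$ is $(+,+,+)$ if $\delta(a,b)<\delta(b,c)$, and $(-,-,+)$ otherwise. Thus $\chi=+$ on increasing triples, and the system is good by Proposition~\ref{prop:signs}(i). It has no planar 4-tuple, so all its 4-tuples are crossing. Every tree $T(S)$ has height at most~$N$. By Lemma~\ref{lem:branch}, canonical subsystems have at most $2N<m$ elements.
\end{proof}

Together, the two theorems describe the effect of forbidding any of the three types of 4-tuples.

\begin{corollary}
Let $F\subseteq\{\text{planar},\text{crossing},\text{odd}\}$, and consider the rotation systems with no 4-tuple of a type in~$F$. If $F$ contains the crossing type, these systems have bounded size. Otherwise, the number of elements which forces a canonical subsystem of size $m$ is
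\begin{itemize}
\item between $2^{\Omega(m)}$ and $2^{O(m^3\log m)}$ if $F$ contains the odd type, and
\item $2^{2^{\Theta(m)}}$ if it does not.
\end{itemize}
\end{corollary}

\begin{proof}
By~\eqref{eq:canonical}, a system without crossing 4-tuples has fewer than $R(4)$ elements. The other two cases follow from Theorems~\ref{thm:good} and~\ref{thm:main}, since neither lower bound uses planar 4-tuples.
\end{proof}

\section{Discussion}
\label{sec:discussion}

Theorem~\ref{thm:main} determines $\log\log R(m)$ up to a constant factor. We have not determined this factor, and we made no attempt to optimize the constants $1/4$ and~$12$. For good systems, Theorem~\ref{thm:good} shows that $\log G(m)$ grows polynomially, but it does not give the degree.

One may also ask for less than a canonical subsystem. Let $H(m)$ be the least $n$ such that every rotation system on $n$ elements has a good subsystem on $m$ elements. Then $H(m)\leq R(m)$. Our lower bound does not carry over to $H(m)$: Lemma~\ref{lem:flat} still bounds the height of the tree of a good subsystem, but such a tree may branch freely, as the example $\kappa\equiv0$ shows.

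By Proposition~\ref{prop:signs}(i), a set on whose increasing triples $\chi$ is constant induces a good subsystem. So $H(m)$ is at most the Ramsey number for triples with two colors. A positive answer to the following question would therefore imply the doubly exponential lower bound for that Ramsey number conjectured by Erd\H{o}s, Hajnal, and Rado~\cite{EHR}.

\begin{question}
Are there a constant $C$ and, for all large $n$, a rotation system on $n$ elements in which every set of at least $C\log\log n$ elements contains a non-drawable 4-tuple?
\end{question}

\small
\begin{thebibliography}{99}

\bibitem{ARSS}
A.~Arroyo, R.~B. Richter, G.~Salazar, and M.~Sullivan.
The unavoidable rotation systems.
arXiv:1910.12834, 2019.

\bibitem{BFSSS}
H.~Bergold, S.~Felsner, M.~Scheucher, F.~Schr\"oder, and R.~Steiner.
Topological drawings meet classical theorems from convex geometry.
arXiv:2005.12568, 2020.

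\bibitem{CFPSS}
D.~Conlon, J.~Fox, J.~Pach, B.~Sudakov, and A.~Suk.
Ramsey-type results for semi-algebraic relations.
\emph{Trans. Amer. Math. Soc.}, 366:5043--5065, 2014.

\bibitem{Erdos}
P.~Erd\H{o}s.
Some remarks on the theory of graphs.
\emph{Bull. Amer. Math. Soc.}, 53:292--294, 1947.

\bibitem{EHR}
P.~Erd\H{o}s, A.~Hajnal, and R.~Rado.
Partition relations for cardinal numbers.
\emph{Acta Math. Acad. Sci. Hungar.}, 16:93--196, 1965.

\bibitem{ER}
P.~Erd\H{o}s and R.~Rado.
Combinatorial theorems on classifications of subsets of a given set.
\emph{Proc. London Math. Soc.~(3)}, 2:417--439, 1952.

\bibitem{ES}
P.~Erd\H{o}s and G.~Szekeres.
A combinatorial problem in geometry.
\emph{Compositio Math.}, 2:463--470, 1935.

\bibitem{GRS}
R.~L. Graham, B.~L. Rothschild, and J.~H. Spencer.
\emph{Ramsey Theory}.
Wiley, second edition, 1990.

\bibitem{Kyncl}
J.~Kyn\v{c}l.
Improved enumeration of simple topological graphs.
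\emph{Discrete Comput. Geom.}, 50:727--770, 2013. arXiv:1212.2950.

\bibitem{PST}
J.~Pach, J.~Solymosi, and G.~T\'oth.
Unavoidable configurations in complete topological graphs.
\emph{Discrete Comput. Geom.}, 30:311--320, 2003.

\bibitem{PT}
J.~Pach and G.~T\'oth.
How many ways can one draw a graph?
\emph{Combinatorica}, 26:559--576, 2006.

\bibitem{SZ}
A.~Suk and J.~Zeng.
Unavoidable patterns in complete simple topological graphs.
arXiv:2204.04293, 2022.

\end{thebibliography}

\end{document}
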